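\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lsp}{\mathfrak{sp}}
\newcommand{\Lso}{\mathfrak{so}}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A reduction theorem for prehomogeneous modules]{A reduction theorem for prehomogeneous modules of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prehomogeneous modules of an arbitrary complex semisimple Lie algebra, with no restriction on the number of simple ideals or of irreducible summands. We show that every such module can be reduced to zero by eight explicit rules, each of which removes one simple ideal. Seven rules preserve prehomogeneity in both directions, and the remaining one does so as soon as the removed ideal is large enough. We use this to classify all infinite series of prehomogeneous modules of semisimple Lie algebras of classical type, for arbitrary highest weights. We also obtain an inductive description of the radical of a disemisimple Lie algebra as a module over a Levi subalgebra.
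\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra is called \emph{disemisimple} if it is the vector space sum of two semisimple subalgebras. Onishchik \cite{ONI} determined such decompositions for reductive Lie algebras. Burde and Moens \cite{BM} showed that the general case is governed by \emph{prehomogeneous} modules, that is, by modules $V$ of a semisimple Lie algebra $\Ls$ with $\Ls\cdot v=V$ for some $v\in V$. A Lie algebra with Levi subalgebra $\Ls$ is disemisimple exactly when its radical is nilpotent and is a prehomogeneous $\Ls$-module. So one would like to know these modules for all semisimple $\Ls$.

Vinberg \cite{VIN} listed them for simple $\Ls$. Sato and Kimura \cite{SAK} classified the irreducible ones up to castling. For reducible modules the classification has proceeded by the number of simple factors, usually with scalars adjoined. The cases of one and two factors are treated in \cite{KIM,KKIY,KKTI}, and a part of the case of three factors in \cite{KUY}. See \cite{GLO} for tables. Representation spaces of quivers form another class which is well understood, by work of Kac \cite{KAC}, Schofield \cite{SCH}, and Derksen and Weyman \cite{DW}. Rubenthaler \cite{RUB} obtained a decomposition theorem for regular prehomogeneous spaces, but a nonzero prehomogeneous module of a semisimple Lie algebra is never regular. We are not aware of an explicit description that covers arbitrary modules and any number of simple ideals. The lack of one is the reason given in \cite{BM} why the method used there for simple Levi subalgebras does not extend.

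In this article we give such a description by induction on the number of simple ideals. Our main result, Theorem \ref{main}, says that in every nonzero prehomogeneous module some simple ideal acts in one of eight explicit ways. This ideal can be removed, and what is left is again prehomogeneous. The typical rule is
\[
(C\ot W)\oplus (C^*\ot U)\oplus V_1\quad\longmapsto\quad (U\ot W)\oplus V_1 .
\]
Here $\Lsl(C)$ is the removed ideal, and $U,W,V_1$ are arbitrary modules of the other ideals. To close the induction we have to admit one kind of non-linear factor, denoted by $\Sigma(W)$.

All rules but the displayed one are equivalences. The displayed rule is needed only when $2\dim C\ge \dim U+\dim W$, and it is an equivalence when $\dim C$ exceeds both $\dim U$ and $\dim W$. For the values of $\dim C$ in between we obtain only a necessary condition. Thus we do not determine the exact set of ranks for which a given family of modules is prehomogeneous. For quivers this finer question is the subject of \cite{KAC,SCH,DW}. We do determine completely which highest weights occur in infinite series, see Theorem \ref{series}.

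The proof uses the lists of Vinberg and of Sato and Kimura. The trace inequality in Lemma \ref{trace} is a variant of the index method of Andreev, Vinberg and Elashvili \cite{AVE}, see also \cite{AP}. The individual rules rest on classical invariant theory, and equivalences of this kind are used in \cite{SAK,KKTI}. The new point is that a finite list of them is enough for every semisimple Lie algebra.

The paper is organized as follows. In section $2$ we recall the irreducible case and introduce the varieties $\Sigma(W)$. In section $3$ we state the rules and prove that they are valid. In section $4$ we show that one of them always applies. In section $5$ we classify the infinite series and return to disemisimple Lie algebras.

\section{Prehomogeneous modules and systems}

All Lie algebras and modules are complex and finite-dimensional. Let $\Ls$ be semisimple, with simply connected group $G$. The dimensions of spaces $C,E,F,U,W,Y$ are denoted by $c,e,f,u,w,y$. The \emph{natural} modules of $\Lsl(C)$ are $C$ and $C^*$, and the natural module of $\Lsp(C)$ is $C$. For every $\Ls$-module $W$ the module $\Lambda^wW$ is trivial, and we identify $\Lambda^{w-1}W$ with $W^*$. In particular, the determinant is an invariant of $C\ot W$ if $c=w$.

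\begin{defi}
An irreducible $G$-variety is called \emph{prehomogeneous} if it has a dense orbit.
\end{defi}

For modules this agrees with the definition in the introduction. A prehomogeneous variety has no non-constant invariants, and its image under a dominant equivariant rational map is prehomogeneous. A module is prehomogeneous if and only if its dual is. A nonzero prehomogeneous module $V$ satisfies
\begin{equation}\label{dim}
\dim V\le \dim \Ls-1,
\end{equation}
see \cite[Corollary 2.6]{BM}.

Let $M$ be an $\Ls$-module and $0<n<\dim M$. The \emph{castling transform} of the $(\Ls\oplus\Lsl_n)$-module $M\ot\C^n$ is the $(\Ls\oplus \Lsl_{\dim M-n})$-module $M^*\ot\C^{\dim M-n}$. Castling preserves prehomogeneity. An irreducible module is \emph{reduced} if no castling transform has smaller dimension. We need the following result, see \cite[\S 2, Proposition 12 and \S 6, Proposition 1]{SAK}. For simple $\Ls$ it is due to Vinberg \cite{VIN}.

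\begin{prop}[Vinberg, Sato, Kimura]\label{SK}
Up to automorphisms, every faithful reduced irreducible prehomogeneous module of a semisimple Lie algebra is of one of the following forms.
\begin{enumerate}
\item $M\ot C$ for $\Ls_1\oplus\Lsl(C)$, where $c>\dim M$.
\item $\Lambda^2C\ot Y$ for $\Lsl(C)\oplus\Lsl(Y)$, where $c\ge5$ is odd and $y\le 2$.
\item $C\ot W$ for $\Lsp(C)\oplus\Lsl(W)$, where $w$ is odd.
\item A half-spin module of $\Lso_{10}$.
\end{enumerate}
The irreducible prehomogeneous modules of simple Lie algebras are the natural modules of $\Lsl(C)$ and $\Lsp(C)$, the modules $\Lambda^2C$ and $\Lambda^2C^*$ of $\Lsl(C)$ for odd $c\ge 5$, and the half-spin modules of $\Lso_{10}$.
\end{prop}

\begin{lem}\label{large}
Let $F$ be an irreducible prehomogeneous $\Ls$-module. If the image of $\Ls$ in $\Lsl(F)$ has dimension greater than $\binom f2$, then it is $\Lsl(F)$ or $\Lsp(F)$.
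\end{lem}

\begin{proof}
If the image is not simple, then $F=F_1\ot F_2$ with $f_1,f_2\ge2$. Its dimension is then at most $f_1^2+f_2^2-2\le f^2/4+2\le\binom f2$, a contradiction. If the image is simple, the claim follows from Proposition \ref{SK}.
\end{proof}

\begin{defi}
For a nonzero $\Ls$-module $W$ let
\[
\Sigma(W)=\{(z,\om)\mid z\in W\setminus\{0\},\ \om\in\Lambda^2(W/\C z)\}.
\]
Let $\Sigma(0)$ be a point. A \emph{system} for $\Ls$ is a $G$-variety
\[
X=V\times\Sigma(W_1)\times\cdots\times\Sigma(W_m),
\]
where $V$ and the $W_j$ are $\Ls$-modules with $w_j\ge3$, and $m\ge 0$.
\end{defi}

For $W\neq 0$ the variety $\Sigma(W)$ has dimension $\binom w2+1$. For $w\le2$ it is open in $W$, and we then replace it by the module $W$. The elements $z\wedge\om^j\in\Lambda^{2j+1}W$ are well defined. For even $w$ we therefore have the two nonzero covariants
\begin{equation}\label{cov}
z\in W,\qquad k=z\wedge\om^{(w-2)/2}\in W^* .
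\end{equation}

\begin{lem}\label{sigma}
Let $W\neq0$ be an $\Ls$-module.
\begin{enumerate}
\item If $\Sigma(W)$ is prehomogeneous, then $w$ is even, and $W$ is a natural module of a simple ideal $\Lsl(W)$ or $\Lsp(W)$ of $\Ls$.
\item If $w$ is even, there is an equivariant birational map $\Sigma(W)\dashrightarrow\Sigma(W^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w$ is odd, then $z\wedge\om^{(w-1)/2}$ is a non-constant invariant. So $w$ is even. If $W=W_1\oplus W_2$ with both summands nonzero, write $z=z_1+z_2$. Then $k(z_1)$ is a non-constant invariant. So $W$ is irreducible. It is prehomogeneous, being the closure of an image of $\Sigma(W)$. The image of $\Ls$ has dimension at least $\dim\Sigma(W)$, and Lemma \ref{large} applies.

(2) A general $\om$ is a non-degenerate bivector on $\ker(k)/\C z$. Its inverse $\om^{-1}$ is a bivector on the dual space $z^\perp/\C k\subset W^*/\C k$. We map $(z,\om)$ to $(k,\om^{-1})$. This pair determines the line $\C z$, then $\om$, and then $z$ by \eqref{cov}. The two varieties have the same dimension, so the map is birational.
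\end{proof}

From now on we do not distinguish $\Sigma(W)$ from $\Sigma(W^*)$ for even $w$. The covariants that we use are regular, and homogeneous of positive degree for a scaling action.

\begin{lem}\label{pair}
Let $M$ be an irreducible $\Ls$-module. If there are nonzero covariants $X_1\to M$ and $X_2\to M^*$, then $X_1\times X_2$ is not prehomogeneous.
\end{lem}

\begin{proof}
The two images span $M$ and $M^*$. So the pairing of the covariants is a nonzero invariant of positive degree.
\end{proof}

\section{The reduction rules}

Let $X$ be a system for $\Ls=\Ls_0\oplus\Ls'$, where $\Ls_0$ is simple. Write $X=X_0\times X_1$, where $X_0$ collects the irreducible summands of $V$ and the factors $\Sigma(W_j)$ on which $\Ls_0$ acts non-trivially. We call $X_0$ the \emph{block} of $\Ls_0$.

\begin{defi}\label{rules}
Suppose that the block of $\Ls_0$ occurs in the following table, possibly after interchanging $C$ and $C^*$. Here $U,W,Y$ are arbitrary $\Ls'$-modules, and $U$ and $W$ may be zero. Then the corresponding \emph{rule} replaces $X$ by the system $X'=X_0'\times X_1$ for $\Ls'$.

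\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|llll}
 & $\Ls_0$ & $X_0$ & conditions & $X_0'$\\
\hline
R1 & $\Lsl(C)$ & $(C\ot W)\oplus(C^*\ot U)$ & $c\ge3$, $u+w\le2c$, & $U\ot W$\\[-4pt]
 & & & $u\ne c$, $w\ne c$ & \\
R2 & $\Lsp(C)$ & $C\ot W$ & $c\ge2$, $w\le c+1$ & $\Lambda^2W$\\
R3 & $\Lsl(C)$ & $\Lambda^2C\oplus(C\ot W)$ & $c\ge5$ odd, $u<c$, & $\Sigma(W)\times(U\ot W)$\\[-4pt]
 & & $\quad\oplus\,(C^*\ot U)$ & $u+w\le c+1$ & $\quad\times\,\Lambda^2U$\\
R4 & $\Lsl(C)$ & $\Sigma(C)\times(C\ot W)$ & $c\ge4$ even, $u,w<c$, & $\Sigma(W)\times(U\ot W)$\\[-4pt]
 & & $\quad\times\,(C^*\ot U)$ & $u+w\le c+1$ & $\quad\times\,\Sigma(U)$\\
R5 & $\Lsl(C)$ & $\Lambda^2C\ot Y$ & $c\ge5$ odd, $y=2$ & $0$\\
R6 & $\Lsl(C)$ & $(\Lambda^2C\ot Y)\oplus C^*$ & $c=5$, $y=2$ & $Y$\\
R7 & $\Lsp(C)$ & $\Sigma(C)$ & $c\ge4$ & $0$\\
R8 & $\Lso_{10}$ & a half-spin module & -- & $0$
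\end{tabular}
\end{center}

An application of a rule is \emph{strict} unless the rule is R1 and $\max(u,w)>c$. A \emph{reduction} of $X$ is a sequence of applications of rules, and of deletions of simple ideals acting trivially, which ends with a point. It is \emph{strict} if all its applications of rules are strict.
\end{defi}

Note that $\Lsl_2$ is treated as $\Lsp_2$. To justify the rules we need two lemmas.

\begin{lem}\label{witt}
Let $C$ be symplectic and $n\le c+1$. The map sending $n$ vectors of $C$ to their Gram matrix is dominant onto the skew $n\times n$ matrices. Its general fibres are $Sp(C)$-orbits.
\end{lem}

\begin{proof}
A general skew matrix of size $n$ has rank at most $c$, so the map is dominant. For $n\le c$ general vectors are independent, and Witt's theorem applies. For $n=c+1$ they span $C$, and the linear relation between them is the kernel of the Gram matrix.
\end{proof}

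\begin{lem}\label{pencil}
Let $c=2m+1\ge5$ and $y=2$. Then $SL(C)$ has a dense orbit on $P=\Lambda^2C\ot Y$. There are $SL(C)\times SL(Y)$-equivariant rational maps
\[
P\oplus C\dashrightarrow S^mY,\qquad P\oplus C^*\dashrightarrow S^{m-1}Y,
\]
which are linear and surjective in the second variable. The general fibres of the second map are $SL(C)$-orbits.
\end{lem}

\begin{proof}
We view elements of $P$ as pencils $(\om_t)_{t\in Y}$ of skew forms on $C^*$. Write $C^*=A\oplus B$ with $A=(S^mY)^*$ and $B=S^{m-1}Y$, and put
\[
\om_t(a+b,a'+b')=a(tb')-a'(tb).
\]
This pencil is fixed by $SL(Y)$, acting also on $A$ and $B$. For $t\neq0$ the kernel of $\om_t$ is spanned by $\om_t^m\in C^*$, and these vectors span $A$.

Let $g\in SL(C)$ fix the pencil. Then $g$ is the identity on $A$, and hence on $C^*/A$. So $g=1+\theta$ with $\theta\colon B\to A$, and the remaining condition is $\theta(b)(tb')=\theta(b')(tb)$. It says that this expression is symmetric in all $2m-1$ arguments. Thus $\theta(b)=\nu(b\,\cdot)$ for some $\nu\in(S^{2m-1}Y)^*$. Hence the stabilizer $N$ has dimension $2m=\dim SL(C)-\dim P$, and the orbit is dense.

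The stabilizer in $SL(C)\times SL(Y)$ is $SL(Y)\ltimes N$. The group $N$ acts trivially on the quotient $A^*=S^mY$ of $C$ and on the quotient $C^*/A=S^{m-1}Y$ of $C^*$. This gives the two maps. For $b\ne0$, multiplication by $b$ is injective on $S^mY$. So $N$ is transitive on $b+A$, which proves the last claim.
\end{proof}

\begin{prop}\label{valid}
Let $X'$ be obtained from $X$ by a rule. If $X$ is prehomogeneous, then so is $X'$. The converse holds if the application of the rule is strict.
\end{prop}

\begin{proof}
Let $G_0$ be the group of $\Ls_0$. In each case we give a dominant equivariant rational map $X_0\dashrightarrow X_0'$. This proves the first claim. In the strict case we show that its general fibres contain a dense $G_0$-orbit, which proves the converse. We write an element of $C\ot W$ as vectors $p_1,\dots,p_w\in C$, and an element of $C^*\ot U$ as covectors $q_1,\dots,q_u\in C^*$.

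\emph{Rule R1.} By symmetry we may assume $w\le u$, so that $w<c$. The block consists of pairs of maps $\phi\colon W^*\to C$ and $\psi\colon C\to U$. The map $(\phi,\psi)\mapsto\psi\phi$ is onto $U\ot W$. Assume also $u<c$. For a general pair, $\psi$ is surjective and $\psi\phi$ is injective. Choose a section of $\psi$ whose image contains the image of $\phi$. Then $C=U\oplus\ker\psi$, the map $\psi$ is the projection, and $\phi$ is given by $\psi\phi$. So general pairs with the same composite are conjugate under $GL(C)$. Rescaling $\ker\psi\neq0$ shows that they are conjugate under $SL(C)$.

\emph{Rule R2.} This is Lemma \ref{witt}.

\emph{Rule R3.} The argument works for every odd $c\ge3$. A general $\om\in\Lambda^2C$ is a skew form on $C^*$ with kernel spanned by $k=\om^{(c-1)/2}$. These $\om$ form one orbit. Write $C^*=\C k\oplus E$. The stabilizer of $\om$ is generated by $Sp(E)$ and by the translations $1+\theta$ with $\theta\colon E\to\C k$.

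The vectors $p_i$ define a map $p\colon C^*\to W$. It sends the pair $(k,\om^{-1})$, where $\om^{-1}\in\Lambda^2(C^*/\C k)$, to a point of $\Sigma(W)$. Together with the matrices $(q_j(p_i))$ and $(\om(q_j,q_l))$ this defines our map.

Let $w=0$. Since $u\le e$, the $E$-components of general $q_j$ are independent, so the translations remove their $k$-components. Now Lemma \ref{witt} applies.

Let $w\ge1$. In general $k(p_1)\ne0$, and there is a unique translation after which $p_1$ vanishes on $E$. The remaining data are the numbers $k(p_i)$, the $k$-components of the $q_j$, and $u+w-1\le e+1$ vectors in $E\cong E^*$. These vectors are the $E$-components of the $q_j$ and the restrictions of $p_2,\dots,p_w$. By Lemma \ref{witt} their Gram matrix is general and determines their $Sp(E)$-orbit. The three parts of the Gram matrix are $(\om(q_j,q_l))$, the bivector in $\Sigma(W)$, and the numbers $q_j(p_i)$ with $i\ge2$, the last up to terms given by the other data. The numbers $q_j(p_1)$ give the $k$-components of the $q_j$. So the invariants of our data are birational coordinates on $X_0'$.

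\emph{Rule R4.} The covectors $q_j$ send a general point $(z,\om)\in\Sigma(C)$ to a point of $\Sigma(U)$. The vectors $p_i$ send the corresponding point of $\Sigma(C^*)$ to a point of $\Sigma(W)$. Together with $(q_j(p_i))$ this defines our map. For $u=w=0$, the stabilizer of $z$ acts on $C/\C z$ as the special linear group. It has a dense orbit on $\Lambda^2(C/\C z)$, since $c-1$ is odd.

Otherwise we may assume $u\ge1$, by Lemma \ref{sigma}(2). Put $E=\ker q_1$. The pairs $(z,q_1)$ with a given value $q_1(z)\ne0$ form one orbit, with stabilizer $SL(E)$. The remaining data are the numbers $q_j(z)$ and $q_1(p_i)$, and an element of
\[
\Lambda^2E\oplus(E\ot\C^w)\oplus(E^*\ot\C^{u-1}).
\]
The inequalities of R3 hold for this module. Its invariants are our point of $\Sigma(W)$, the bivector in $\Sigma(U)$, and the pairings of the $E$-components of $p_i$ and $q_j$ for $j\ge2$. With the numbers above they form birational coordinates on $X_0'$.

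\emph{Rules R5 and R6.} These follow from Lemma \ref{pencil}.

\emph{Rule R7.} The group $Sp(C)$ is transitive on nonzero vectors $z$. The symplectic form induces a bivector of rank $e-1$ on $E=C/\C z$. The stabilizer of $z$ acts on $E$ as the full stabilizer of this bivector in $SL(E)$. Now $SL(E)$ has a dense orbit on $\Lambda^2E\oplus\Lambda^2E$. For $e\ge5$ this is Lemma \ref{pencil}, and for $e=3$ the module is $E^*\oplus E^*$. So the stabilizer of $z$ has a dense orbit on $\Lambda^2E$.

\emph{Rule R8.} This is contained in Proposition \ref{SK}.
\end{proof}

For non-strict applications of R1 the answer is not determined by $c,u,w$ and the prehomogeneity of $X'$.

\begin{ex}
Let $c=5$, $u=6$ and $X=C\oplus(C^*\ot U)$, so that $X'=U$. If $\Ls'=\Lsl(U)$, then $X$ is prehomogeneous. If $\Ls'=\Lsl_3$ and $U=\C^3\oplus\C^3$, then $X'$ is prehomogeneous, but $X$ is not.
\end{ex}

Indeed, a general $SL(C)$-orbit in $X$ amounts to a pair of nonzero elements $x\in U$ and $\xi\in U^*$ with $\xi(x)=0$, and $SL(U)$ is transitive on such pairs. In the second case $\dim X=35$ and $\dim\Ls=32$.

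\section{Simple ideals of small index}

Let $\kappa$ be the Killing form of $\Ls$, and let $\Ls_0$ be a simple ideal. The \emph{index} $\ell(M)$ of a module $M$ with respect to $\Ls_0$ is defined by $\tr_M(x^2)=\ell(M)\kappa(x,x)$ for $x\in\Ls_0$. It is additive in $M$. We have
\[
\ell(C)=\frac1{2c},\quad \ell(\Lambda^2C)=\frac{c-2}{2c}\quad\text{for }\Lsl(C),\qquad \ell(C)=\frac1{c+2}\quad\text{for }\Lsp(C),
\]
and the half-spin modules of $\Lso_{10}$ have index $1/4$. Let $h^\vee$ be the dual Coxeter number of $\Ls_0$, and let $L$ be a non-trivial irreducible $\Ls_0$-module. Then $\dim L\ge h^\vee$, and the Dynkin index $2h^\vee\ell(L)$ is a positive integer. It equals $1$ only for the natural modules of $\Lsl(C)$ and $\Lsp(C)$. See the tables in \cite{DYN,AVE}.

\begin{defi}
The \emph{index} of $\Ls_0$ in a system $X=V\times\prod_j\Sigma(W_j)$ is
\[
\ell(V)+\sum_j(w_j-2)\,\ell(W_j).
\]
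For $h\in\Ls$ we put $Q(h)=\tr_V(h^2)+\sum_j(w_j-2)\tr_{W_j}(h^2)$.
\end{defi}

If the simple ideals of $\Ls$ have indices $\ell_i$ and $h$ has components $h_i$, then $Q(h)=\sum_i\ell_i\,\kappa(h_i,h_i)$. We call $h$ \emph{rational} if it is semisimple with rational eigenvalues. In this case all $\kappa(h_i,h_i)$ are non-negative.

\begin{lem}\label{trace}
Let $X$ be a prehomogeneous system, and let $x$ lie in the dense orbit. Let $V=V_1\oplus V_2$, where $X\neq V_1$. Then there is a rational $h\in\Ls$ which annihilates the $V_1$-component of $x$ and satisfies $Q(h)<\kappa(h,h)$.
\end{lem}

\begin{proof}
Let $t\in\C^*$ act trivially on $V_1$, by scalars on $V_2$, and by $(z,\om)\mapsto(z,t\om)$ on each $\Sigma(W_j)$. This action commutes with $G$, so it preserves the dense orbit. Hence the stabilizer of $x$ in $G\times\C^*$ maps onto $\C^*$. It therefore contains a one-parameter subgroup with tangent direction $(h,-1)$ for some rational $h$. This element $h$ annihilates the $V_1$-component and the vectors $z$ of $x$.

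The map $\Ls\to T_xX$ is surjective, and equivariant for this subgroup. So the sum of the squares of the eigenvalues of $(h,-1)$ on $T_xX$ is at most $\kappa(h,h)$. The module $V_1$ contributes $\tr_{V_1}(h^2)$ to this sum. Since $h$ is traceless, $V_2$ contributes $\tr_{V_2}(h^2)+\dim V_2$.

The tangent space of $\Sigma(W)$ is an extension of $W$ by $\Lambda^2(W/\C z)$. The eigenvalues are those of $h$ on $W$ and those of $h-1$ on $\Lambda^2(W/\C z)$. Since $hz=0$, the element $h$ is traceless on $W/\C z$. So the contribution of $\Sigma(W)$ is
\[
\tr_W(h^2)+(w-3)\tr_W(h^2)+\binom{w-1}2 .
\]
As $X\neq V_1$, the total is strictly greater than $Q(h)$.
\end{proof}

So some simple ideal has index less than $1$. We now determine how such an ideal can act.

\begin{lem}\label{comp}
Let $X$ be a prehomogeneous system. Let $L\ot W$ be a nonzero isotypic component of $V$ for $\Ls_0$, where $L$ is a non-trivial irreducible $\Ls_0$-module and $w\,\ell(L)<1$. Then one of the following holds.
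\begin{enumerate}
\item $L$ is a natural module of $\Ls_0=\Lsl(C)$ or $\Ls_0=\Lsp(C)$.
\item $\Ls_0=\Lsl(C)$ with $c\ge5$ odd, $L$ is $\Lambda^2C$ or $\Lambda^2C^*$, and $w\le2$.
\item $\Ls_0=\Lso_{10}$, $L$ is a half-spin module, and $w=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (1) fails. Then $\ell(L)\ge1/h^\vee\ge1/\dim L$, so that $w<\dim L$. The module $L\ot W$ is prehomogeneous for $\Ls_0\oplus\Lsl(W)$. By castling and duality, so is $L\ot\C^{n}$ for $\Ls_0\oplus\Lsl_n$, where $n=\min(w,\dim L-w)$. This module is reduced, since $L$ is not natural and $2n\le\dim L$. By Proposition \ref{SK}, either $L$ is as in (2) and $n\le2$, or $L$ is as in (3) and $n=1$. In both cases $(\dim L-n)\,\ell(L)>1$. So $w=n$.
\end{proof}

\begin{defi}
A simple ideal $\Lsl(C)$ is called \emph{critical} in $X$ if, possibly after interchanging $C$ and $C^*$, its block is
\[
\Lambda^2C\oplus(C^*\ot F)\quad(c\ge5\text{ odd}),\qquad\text{or}\qquad\Sigma(C)\times(C^*\ot F)\quad(c\ge4\text{ even}),
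\]
where $f=c+1$. Its index is then $1-\frac1{2c}$.
\end{defi}

\begin{lem}\label{blocks}
Let $X$ be a prehomogeneous system. Let $\Ls_0$ be a simple ideal which acts non-trivially and has index less than $1$. Then a rule applies to $\Ls_0$, or $\Ls_0$ is critical.
\end{lem}

\begin{proof}
The isotypic components of the block are given by Lemma \ref{comp}. By Lemma \ref{sigma}, its non-linear factors are of the form $\Sigma(C)$, where $C$ is natural and $c\ge4$ is even. There is at most one of them, by \eqref{cov} and Lemma \ref{pair}. Lemma \ref{pair} also shows that $\Lambda^2C$ and $\Lambda^2C^*$ cannot both occur with multiplicity one, and that the two half-spin modules cannot both occur.

If $\Lambda^2C\ot Y$ and $\Lambda^2C^*\ot Y'$ both occur and $y=2$, then $3(c-2)<2c$, so $c=5$ and $y'=1$. This gives a module of dimension $30$ for $\Lsl_5\oplus\Lsl_2$, which has dimension $27$. So $\Lambda^2C$ and $\Lambda^2C^*$ never both occur. We distinguish four cases.

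\emph{Case 1:} $\Ls_0=\Lso_{10}$. Then R8 applies.

\emph{Case 2:} $\Ls_0=\Lsp(C)$ with $c\ge2$. If the block is $C\ot W$, then $w<c+2$, and R2 applies. Otherwise it is $\Sigma(C)\times(C\ot W)$, and $w\le3$. Consider the vectors $z,p_1$ if $w=1$, the vectors $p_1,p_2$ if $w=2$, and the vectors $z,p_1,p_2,p_3$ if $w=3$. In each case the Pfaffian of their Gram matrix is a non-constant invariant. So $W=0$, and R7 applies.

\emph{Case 3:} $\Ls_0=\Lsl(C)$ with $c\ge3$, and no component $\Lambda^2C^{\pm}\ot Y$ with $y=2$ occurs. Here $C^+=C$ and $C^-=C^*$. Let $(C\ot W)\oplus(C^*\ot U)$ be the natural part of the block. We have $u\neq c$ and $w\neq c$, because of the determinant. If the block contains nothing else, then $u+w<2c$, and R1 applies. Otherwise it contains exactly one further factor, which we may take to be $\Lambda^2C$ or $\Sigma(C)$. Then $u+w\le c+1$. So R3 or R4 applies, or $\Ls_0$ is critical.

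\emph{Case 4:} The block is $(\Lambda^2C\ot Y)\oplus(C\ot W)\oplus(C^*\ot U)$ with $y=2$ and $c=2m+1\ge5$. Then $u+w\le3$. By Lemma \ref{pencil}, the modules $S^mY\ot W$ and $S^{m-1}Y\ot U$ are prehomogeneous for $\Lsl(Y)\oplus\Lsl(W)$ and $\Lsl(Y)\oplus\Lsl(U)$ respectively.

Suppose that $S^jY\ot\C^n$ is prehomogeneous for $\Lsl_2\oplus\Lsl_n$, where $j\ge1$ and $1\le n\le3$. Then $(j+1)n\le n^2+1$ by \eqref{dim}, and $j+1\ne n$. This forces $j=1$ and $n\in\{1,3\}$. Hence $W=0$, and either $U=0$, or $c=5$ and $u\in\{1,3\}$. For $u=3$ the block has dimension $35=\dim(\Lsl_5\oplus\Lsl_2\oplus\Lsl_3)$, contrary to \eqref{dim}. So R5 or R6 applies.
\end{proof}

No rule applies to a critical ideal. We show that such an ideal is tied to a larger one.

\begin{lem}\label{crit}
Let $X$ be a prehomogeneous system, and let $\Lsl(C)$ be critical, with module $F$. Then $F$ is a natural module of a simple ideal $\Lsl(F)$ of $\Ls$. The system $X$ has no factor $\Sigma(F)$, $\Lambda^2F$ or $\Lambda^2F^*$. In particular $\Lsl(F)$ is not critical. Different critical ideals give different ideals $\Lsl(F)$.
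\end{lem}

\begin{proof}
Write $\phi\colon C\to F$ for the component in $C^*\ot F$. For odd $c$ let $\eta\in\Lambda^2F$ be the image under $\phi$ of the component in $\Lambda^2C$. It is a general point of the hypersurface on which the Pfaffian vanishes.

Suppose that $F=F_1\oplus F_2$ with both summands nonzero. We have $f_i\ne c$ because of the determinant, so $2\le f_i<c$. Omit the summand $C^*\ot F_{3-i}$ and apply R3 or R4. If $c$ is even, then both $\Sigma(F_i)$ are prehomogeneous. So both $f_i$ are even, while $f_1+f_2=c+1$ is odd. This is a contradiction.

If $c$ is odd, then both $\Lambda^2F_i$ are prehomogeneous. So both $f_i$ are odd and at least $3$. Write $\eta=\eta_1+\eta_{12}+\eta_2$ according to the decomposition of $F$. Then
\[
\eta_1^{(f_1-1)/2}\wedge\eta_{12}\wedge\eta_2^{(f_2-1)/2}
\]
is a nonzero invariant of $\Lambda^2F$ of the same degree as the Pfaffian. It is not proportional to the Pfaffian, which has terms of degree $3$ in $\eta_{12}$. Since the Pfaffian is irreducible, we obtain a non-constant invariant of $X$. This is again a contradiction.

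So $F$ is irreducible. The covariant $\xi=\Lambda^c\phi\in F^*$ is dominant, so $F$ is prehomogeneous. Counting dimensions in the block, the image of $\Ls$ in $\Lsl(F)$ has dimension at least
\[
\binom c2+c(c+1)-(c^2-1)=\binom f2+1 .
\]
By Lemma \ref{large} this image is $\Lsl(F)$ or $\Lsp(F)$.

Let $c$ be odd. The image is not $\Lsp(F)$, since otherwise the contraction of $\eta$ with the symplectic form would be a non-constant invariant. The block has the nonzero covariants
\[
\xi\in F^*,\qquad\eta\in\Lambda^2F,\qquad\eta^{(f-2)/2}\in\Lambda^2F^* .
\]
By \eqref{cov} and Lemma \ref{pair}, there is no factor $\Sigma(F)$ or $\Lambda^2F^{\pm}$, and no second critical ideal with module $F$ or $F^*$.

Let $c$ be even. Then $f$ is odd, so the image is $\Lsl(F)$ and there is no factor $\Sigma(F)$. The block has the nonzero covariants $\xi\in F^*$ and $\phi(z)\in F$. The module $\Lambda^2F^{\pm}$ has a nonzero covariant of degree $(f-1)/2$ in $F^{\mp}$. So Lemma \ref{pair} again gives the remaining claims.
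\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Ls$ be a semisimple Lie algebra, and let $X$ be an $\Ls$-module, or more generally a system for $\Ls$.
\begin{enumerate}
\item If $X$ is prehomogeneous and not a point, then one of the rules R1--R8 applies to a simple ideal acting non-trivially. Every application of a rule yields a prehomogeneous system. In particular, $X$ has a reduction.
\item If $X$ has a strict reduction, then $X$ is prehomogeneous.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{valid} and induction on the number of simple ideals, it is enough to prove the first claim of (1). We may assume that every simple ideal acts non-trivially. Suppose that no rule applies. By Lemma \ref{blocks}, every non-critical ideal has index at least $1$.

Let $V_1$ be the sum of the summands $C^*\ot F$ belonging to the critical ideals, and let $h$ be given by Lemma \ref{trace}. For each critical ideal, $h$ commutes with an injective map $C\to F$. Hence $\tr_C(h^2)\le\tr_F(h^2)$. A critical ideal contributes exactly $-\tr_C(h^2)$ to $Q(h)-\kappa(h,h)$. We obtain
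\[
0>Q(h)-\kappa(h,h)\ge\sum_{i\text{ not critical}}(\ell_i-1)\,\kappa(h_i,h_i)-\sum_{\Lsl(C)\text{ critical}}\tr_F(h^2).
\]
By Lemma \ref{crit} the ideals $\Lsl(F)$ are distinct and not critical. So one of them has index less than $1+\frac1{2f}$. Its index is an integer multiple of $\frac1{2f}$ and at least $1$. Hence it is exactly $1$.

The summand $C^*\ot F$ contributes $\frac{f-1}{2f}$ to this index. So the isotypic components for $\Lsl(F)$ which are not natural contribute at most $\frac{f+1}{2f}<1$. By Lemma \ref{comp} they are of the form $\Lambda^2F^{\pm}\ot Y$ with $y\le2$. The case $y=1$ is excluded by Lemma \ref{crit}. If $y=2$, then $2(f-2)\le f+1$, so $f=5$ and $c=4$. In that case
\[
\Sigma(C)\times(C^*\ot F)\times(\Lambda^2F^{\pm}\ot Y)
\]
has dimension $47$, while $\Lsl_4\oplus\Lsl_5\oplus\Lsl_2$ has dimension $42$. This is impossible.

By Lemma \ref{crit} there is no factor $\Sigma(F)$ either. So the block of $\Lsl(F)$ is $(F\ot W)\oplus(F^*\ot U)$ with $u+w=2f$. We have $u\ne f$ and $w\neq f$, because of the determinant. Hence R1 applies to $\Lsl(F)$, a contradiction.
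\end{proof}

\section{Series of prehomogeneous modules}

Most rows in the tables of Vinberg and of Sato and Kimura are infinite series, in which the highest weights are fixed and the ranks vary. In this section we determine all such series, for any number of simple ideals.

Fix $r\ge1$, and for each $i\le r$ fix one of the families $\Lsl$, $\Lsp$, $\Lso$. For $n=(n_1,\dots,n_r)$ let $\Ls(n)$ be the direct sum of the corresponding Lie algebras of $n_i\times n_i$ matrices. A \emph{label} is a pair of partitions $(\lambda,\mu)$ for $\Lsl$, and a partition $\lambda$ for $\Lsp$ and $\Lso$. For large $n_i$ it defines the irreducible module of highest weight $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$, respectively $\lambda$.

\begin{defi}
A \emph{series} is a family of $\Ls(n)$-modules $V(n)$, given as a finite direct sum of outer tensor products of irreducible modules whose labels do not depend on $n$.
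\end{defi}

For large $n$, the decompositions of tensor products and exterior squares of series into labels do not depend on $n$, see \cite{KOI,SAS}. So the rules can be carried out on the labels.

\begin{defi}
Fix the parities of the $n_i$. A \emph{formal reduction} of a series is a reduction carried out on the labels, using R1--R5 and R7. The parity conditions are kept and all other conditions on $c$ are ignored. Rule R5 is used only with trivial $Y$. In every factor $\Sigma(W)$ that arises, $W$ has to be zero, or a natural module of even dimension of an ideal of type $\Lsl$ or $\Lsp$.
\end{defi}

Once the parities and the order of the simple ideals are chosen, each step is determined. So the existence of a formal reduction is decided by a finite computation with partitions.

\begin{thm}\label{series}
For a series $V(n)$ the following are equivalent.
\begin{enumerate}
\item There are $n$ with $\min_in_i$ arbitrarily large such that $V(n)$ is prehomogeneous.
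\item The series has a formal reduction for some choice of parities.
\item After renumbering the simple ideals and fixing suitable parities, $V(n)$ is prehomogeneous whenever $n_1$ is large and each $n_i$ is large compared with $n_1,\dots,n_{i-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
There are only finitely many sequences of formal steps. Choose $N>10$ so large that the following holds whenever $\min_in_i\ge N$. All modules occurring in these sequences decompose according to their labels. Different labels among them give non-isomorphic modules, and non-trivial labels give modules of dimension greater than $2$.

Assume (1), and take a prehomogeneous $V(n)$ with $\min_in_i\ge N$. It has a reduction by Theorem \ref{main}. Rules R6 and R8 do not occur, since the ranks are large, and in R5 the module $Y$ is trivial. Every system in the reduction is prehomogeneous, so its factors $\Sigma(W)$ are of the required form by Lemma \ref{sigma}. By induction on the steps and the choice of $N$, the reduction is a formal one. This proves (2).

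Assume (2), and number the ideals so that they are removed in the order $r,r-1,\dots,1$. When the $i$-th ideal is removed, $u$ and $w$ depend only on $n_1,\dots,n_{i-1}$. Choose each $n_i\ge N$ of the prescribed parity with $n_i>u+w$. Then the formal reduction becomes a strict reduction, and (3) follows from Theorem \ref{main}. Clearly (3) implies (1).
\end{proof}

For tensor products of natural modules in type $A$ the criterion is simpler, and it holds for all ranks. A \emph{word} is a tensor product of modules $C_i$ and $C_i^*$, with repetitions allowed. The empty word is the trivial module. Consider a finite list of words. A letter $C$ may be \emph{eliminated} if every word contains at most one factor $C$ or $C^*$. To eliminate it, remove all words $C\ot A$ and $C^*\ot B$ from the list, and add the word $A\ot B$ for each such pair.

\begin{cor}\label{words}
A direct sum of words is prehomogeneous for $\Lsl(C_1)\oplus\cdots\oplus\Lsl(C_r)$, for some choice of dimensions $c_i\ge2$, if and only if the letters can be eliminated one after another so that no word is left.
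\end{cor}

\begin{proof}
An elimination is the formal version of R1, so the condition is sufficient. Conversely, let the sum be nonzero and prehomogeneous. We discard the letters which do not occur. By Lemma \ref{trace} some $\Lsl(C)$ has index less than $1$. If a word contained two or more factors $C^{\pm}$, their Cartan product would occur in the module. Its highest weight is not fundamental, which contradicts Lemma \ref{comp}.

So $C$ can be eliminated. In the notation of R1 we have $u+w<2c$, hence $\min(u,w)<c$, and the composition map onto $U\ot W$ is surjective. Therefore the new sum of words is prehomogeneous, and we conclude by induction.
\end{proof}

\begin{ex}
The module
\[
(C_1\ot C_2\ot C_3^*)\oplus(C_1^*\ot C_2\ot C_3)\oplus(C_1\ot C_2^*\ot C_3)
\]
is not prehomogeneous for any dimensions $c_i\ge2$. The sum of its first two summands is prehomogeneous for suitable dimensions.
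\end{ex}

Indeed, eliminating any letter from the three words leaves words in which both other letters occur twice. For the first two words alone, eliminating $C_2$ leaves no word.

Finally we return to decompositions of Lie algebras.

\begin{cor}
Let $\Lg$ be a Lie algebra with Levi subalgebra $\Ls$. If $\Lg$ is disemisimple, then the $\Ls$-module $\rad(\Lg)$ has a reduction. If this module has a strict reduction, then $\Lg$ is disemisimple.
\end{cor}

\begin{proof}
By \cite[Theorem 2.7]{BM}, $\Lg$ is disemisimple if and only if $\rad(\Lg)$ is nilpotent and is a prehomogeneous $\Ls$-module. If it is prehomogeneous, then $\rad(\Lg)=[\Ls,\rad(\Lg)]$ lies in the nilradical, so nilpotency is automatic. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
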